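# Statics-dynamics equivalence in the three-dimensional spin glass: a derivation with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical exponents of the three-dimensional Ising spin glass have been extracted from aging data by assuming that an aging sample is locally in equilibrium. Here we derive this equivalence, with explicit errors. For Gaussian couplings, at every positive temperature, the spins and couplings in a box of side $l$ are statistically indistinguishable from equilibrium when $l^6\phi\ll1$. The quantity $\phi$ is the excess free energy per spin, and we show that it vanishes at long times. The replica correlation function is then confined between two equilibrium values. Both this function and Binder's ratio converge to equilibrium if the equilibrium state is pure up to spin reversal, as expected at and above the critical temperature. For $\pm J$ couplings, we bound any violation of the equivalence by the jump of the equilibrium link overlap.

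---

A glass does not equilibrate in the laboratory, yet most of the theory of glasses concerns equilibrium. This gap has been bridged most convincingly for spin glasses. *First,* it has been argued, assuming stochastic stability, that the response of an aging sample reveals the equilibrium order parameter [1]. *Second,* simulations find that a large sample of age $t_\mathrm{w}$ resembles an equilibrated one whose size grows with $t_\mathrm{w}$ [2–5]. *Third,* Fernández and Martín-Mayor [6] put this resemblance to work at the transition. Their aging data gave $T_\mathrm{c}=1.115(15)$, $\nu=2.2(3)$ and $\eta=-0.380(7)$, against the equilibrium values $1.1019(29)$, $2.56(4)$ and $-0.3900(36)$ [7] (see also [8]). *Fourth,* the equivalence has been sharpened into a conjecture about the metastate-averaged state (MAS), which is the equilibrium state averaged over distant couplings [9]. The aging state should approach the MAS, and their correlations should decay with equal exponents, $\alpha_d=\alpha_s$ [10–12].

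Much less has been proved. Holley's argument [13] shows that translation-invariant long-time limits are Gibbs states. It does not say which Gibbs state is reached, nor how far from it the system is at a finite time. Even the uniqueness of the limit was left open in Ref. [14].

Here, we replace the numerical test of Ref. [6] by inequalities that hold at finite times and for arbitrarily large samples. For Gaussian couplings we start from a recent observation made in equilibrium: given a spin configuration, the law of the couplings is strongly log-concave [15–17]. Our main step is to deduce from it a bound on the relative entropy in a box that has no surface term. Binary couplings need a different argument, based on coupled replicas. The proofs are given in the Appendices.

We consider the Edwards-Anderson model on a periodic cubic lattice with $N=L^D$ sites. Any $D\geq2$ is allowed, although $D=3$ is our concern. For a bond $e=\langle x,y\rangle$ we write $\sigma_e=\sigma_x\sigma_y$, and for a set of sites $\sigma_A=\prod_{x\in A}\sigma_x$. Then

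$$
{\cal H}=-\sum_e J_e\,\sigma_e . \tag{1}
$$

The $J_e$ are independent, and are either standard Gaussians or $\pm1$ with equal probability. An overline averages over them. The Gibbs distribution at temperature $T=1/\beta\in(0,\infty)$ is $G_J$.

The system starts from random spins and evolves at temperature $T$. Each spin is updated at the rings of a unit-rate Poisson clock, with the Metropolis or the heat-bath rule. In the *aging limit*, $L\to\infty$ is taken first and $t_\mathrm{w}\to\infty$ afterwards. We let $L$ run over factorials, so that any fixed length eventually divides it.

A *state* $\rho$ assigns a spin distribution $\rho_J$ to each sample. We call it *covariant* if it is compatible with lattice translations and with the gauge transformations $\sigma_x\to s_x\sigma_x$, $J_{xy}\to s_xs_yJ_{xy}$, $s_x=\pm1$. The Gibbs state and the aging state are both covariant. The excess free energy per spin, in units of $T$, is

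$$
\phi=N^{-1}\,\overline{S(\rho_J|G_J)},\qquad S(p|p')=\int p\ln (p/p') . \tag{2}
$$

Take a cubic box $b$ of side $l$, where $l$ divides $L$ and $3\le l<L$. Let $W_b^\rho$ be the joint law of the spins in $b$ and of the couplings between them. Let $W_b^{\rm eq}$ be the same law in equilibrium.

**Theorem 1.** *For Gaussian couplings, any $T$ and any covariant state,*

$$
S(W_b^\rho|W_b^{\rm eq})\;\leq\;\delta^2(l,\phi)\;\equiv\; l^D\Big(\phi+2\beta\sqrt{2D\phi}\,\Big). \tag{3}
$$

The absence of a term of order $l^{D-1}$ is essential. All Gibbs states agree up to such a term, so a bound containing it could not tell them apart.

**Theorem 2.** *For either coupling distribution, any initial state and $t_\mathrm{w}\geq2$,*

$$
\phi(t_\mathrm{w})\leq K\left[(\ln t_\mathrm{w})^{-1/(D-1)}+L^{-1}\right], \tag{4}
$$

*where $K$ depends only on $T$ and $D$.*

These results yield a dictionary between times and sizes. Let $W_b^{{\rm eq},L_0}$ refer to equilibrium on a small periodic lattice, whose size $L_0>l$ divides $L$. For Gaussian couplings, the total variation distance obeys

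$$
\big\|W_b^{\rho}-W_b^{{\rm eq},L_0}\big\|\leq\frac{\delta(l,\phi)+\delta(l,4\beta D/L_0)}{\sqrt2}+\frac{Dl}{L_0}. \tag{5}
$$

Thus, when $L_0\gtrsim1/\phi(t_\mathrm{w})$, no measurement on a box with $l\ll\phi^{-1/(2D)}$ distinguishes the aging sample from the small equilibrated one. Both box laws converge to the same limit, which is that of the MAS. The limit is also unaffected by any preliminary cooling schedule. No assumption on the nature of the phase is involved.

The same conclusion holds for two replicas that share the couplings in $b$ and have independent couplings elsewhere, as in the equilibrium construction of Ref. [20]. They are independent given the couplings in $b$, so their relative entropy in the box is at most $2\delta^2$.

The replicas of Ref. [6], however, share *all* their couplings. The relevant quantities are then

$$
C_A(\rho)=\overline{\langle\sigma_A\rangle_\rho^2},\qquad |A|\ \text{even}. \tag{6}
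$$

Indeed, $C_4(r,t_\mathrm{w})$ is the case $A=\{0,r\}$. The moments $q_2$ and $q_4$ of a box overlap are finite averages of the $C_A$, and Binder's ratio is $U_4=q_4/q_2^2$.

Let $b^\circ$ be the set of sites of $b$ whose neighbors all lie in $b$, and take $A\subset b^\circ$. We consider two conditional expectations of $\sigma_A$ in equilibrium. The first is conditioned on the couplings in $b$ only, and we call its mean square $C_A^-(b)$. The second is conditioned on all couplings and on the spins outside $b^\circ$. Its mean square, $C_A^+(b)$, is a point-to-set correlation [21]. By Jensen's inequality, $C_A^-\leq C_A(G)\leq C_A^+$, and this interval shrinks as the box grows.

**Theorem 3.** *For Gaussian couplings, any $T$ and any covariant state,*

$$
\sqrt{C_A^-(b)}-2\delta\;\leq\;\sqrt{C_A(\rho)}\;\leq\;\sqrt{C_A^+(b)}+3\delta . \tag{7}
$$

Let $C_A^\pm(\infty)$ denote the limits obtained when $L\to\infty$ and then $b$ fills the lattice. By martingale convergence, $C_A^-(\infty)$ is the correlation function of the MAS. By Eqs. (4) and (7), the aging correlation cannot fall below it in the aging limit. Hence $\alpha_d\leq\alpha_s$ whenever these exponents exist. This proves one half of the conjecture of Refs. [11,12].

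Now suppose that

$$
C_A^+(\infty)=C_A^-(\infty)\quad\text{for all even }A . \tag{8}
$$

This is a purely equilibrium condition. It says that typical pure states agree on even observables. It is expected for all $T\geq T_\mathrm{c}$ and, in the droplet picture, also below $T_\mathrm{c}$. Under (8), Eq. (7) shows that $C_4(r,t_\mathrm{w})$ and $U_4$ converge in the aging limit, at fixed distance and box size. Their limits are those of equilibrium as $L_0\to\infty$. The exponents $\eta$ and $\nu$ that describe these long-time limits are therefore the equilibrium ones.

If (8) is approached algebraically, the agreement extends over a polynomially growing range. Assume that, in infinite volume, $C_4^{\rm eq}(r)\geq c\,r^{-\theta}$, with $\theta=D-2+\eta$ at $T_\mathrm{c}$. Assume also that $C_A^+-C_A^-=O((r/l)^\kappa)$ for a pair of sites at distance $r$, centered in the box. Choosing $l\sim\phi^{-1/[2(D+\kappa)]}$ in (7) gives

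$$
\Big|\sqrt{C_4(r,t_\mathrm{w})}-\sqrt{C_4^{\rm eq}(r)}\,\Big|=O\big((r/l)^{\kappa/2}\big).
$$

Consequently,

$$
\frac{C_4(r,t_\mathrm{w})}{C_4^{\rm eq}(r)}\to1\quad\text{uniformly for}\quad r\ll\phi^{-\kappa/[2(D+\kappa)(\kappa+\theta)]}. \tag{9}
$$

We turn to the $\pm J$ couplings simulated in Ref. [6], for which log-concavity is unavailable. Following Ref. [22], we couple two replicas $\sigma$ and $\tau$. Define

$$
Q_A=\frac1N\sum_x\sigma_{A+x}\tau_{A+x},\qquad
P_A(\epsilon)=\frac1N\,\overline{\ln\big\langle e^{\epsilon NQ_A}\big\rangle_{G\otimes G}} . \tag{10}
$$

Let $P(\epsilon)$ be the same pressure for the link overlap $Q=\sum_e\sigma_e\tau_e/(DN)$. Its infinite-volume limit $P_\infty$ exists by the usual boundary estimate, and is convex. The jump $\Delta=P_\infty'(0^+)-P_\infty'(0^-)$ is the thermodynamic measure of replica symmetry breaking in the link overlap.

**Theorem 4.** *For $\pm J$ couplings, any $T$, any covariant state and any $\epsilon>0$,*

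$$
\overline{\big(\langle\sigma_A\rangle_\rho-\langle\sigma_A\rangle_G\big)^2}\leq\frac2\epsilon\big[P_A(\epsilon)+P_A(-\epsilon)+2\phi\big]. \tag{11}
$$

*For even $A$, the upper limit of the left-hand side in the aging limit is at most $K_A\sqrt\Delta$. The constant $K_A$ depends only on $A$, $T$ and $D$.*

A single equilibrium number thus controls all the even correlation functions. Suppose that $\Delta=0$, as expected for $T\geq T_\mathrm{c}$ at a continuous transition. Then each aging correlation approaches, in mean square, the equilibrium value *of the same sample*. Moreover, $C_4$ and $U_4$ have the same limits as on small equilibrated lattices of growing size.

In summary, for Gaussian couplings we have proved local statics-dynamics equivalence at every temperature, with an explicit error. For both coupling distributions, we have reduced the equivalence for the observables of Ref. [6] to a condition on equilibrium alone.

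Three limitations should be stated. First, we provide no new numerical values of the exponents, and we do not prove that (8), or $\Delta=0$, holds at $T_\mathrm{c}$. Second, hyperscaling suggests $\phi\sim\xi^{-D}$ at $T_\mathrm{c}$, where $\xi$ is the coherence length. Eq. (3) then reaches only $l\ll\sqrt\xi$, so the scaling form used in Ref. [6] for $l\sim\xi$ remains a hypothesis. Third, Eq. (4) is a worst-case bound, proved for random-sequential updates rather than even-odd sweeps. Any faster decay of $\phi$ can be inserted directly in the other inequalities.

## Appendix A: Gaussian couplings

We use standard properties of the relative entropy [23]. These are the chain rule, joint convexity, monotonicity under marginalization, and superadditivity with respect to a product reference measure. We also use

$$
2\|p-p'\|^2\leq S(p|p'),\qquad \int(\sqrt p-\sqrt{p'})^2\leq S(p|p').
$$

The first of these is Pinsker's inequality.

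Given all the other spins, each value of $\sigma_x$ has Gibbs probability at least $e^{-w_x}$, where $w_x=\ln2+2\beta\sum_y|J_{xy}|$. Hence, for any set of sites $X$ and any distribution $\rho_X$ of its spins,

$$
G_J(\sigma_X)\geq e^{-\sum_{x\in X}w_x},\qquad S(\rho_X|G_{J,X})\leq\sum_{x\in X}w_x . \tag{A1}
$$

This holds for arbitrary couplings. In particular, $\phi$ is finite.

### 1. Relative entropy in a box

We prove Theorem 1. Change variables from $(J,\sigma)$ to $(u,\sigma)$, with $u_e=J_e\sigma_e$. Gauge covariance gives $\rho_J(\sigma)=\rho_u(+)$, where $+$ is the all-plus configuration. Therefore $\sigma$ is uniform and independent of $u$. The density of $u$ is $p(u)=2^N\gamma(u)\rho_u(+)$, with $\gamma$ the standard Gaussian density. In equilibrium,

$$
p^{\rm eq}(u)=2^N\gamma(u)\exp\Big[\beta\sum_eu_e-\ln Z(u)\Big]. \tag{A2}
$$

Both densities are translation invariant. If $B$ is the set of bonds inside $b$, then

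$$
S(p|p^{\rm eq})=N\phi,\qquad S(W_b^\rho|W_b^{\rm eq})=S(p_B|p^{\rm eq}_B).
$$

Since $\ln Z$ is convex, the Hessian of $-\ln p^{\rm eq}$ is at least the identity. This is the observation of Refs. [15–17]. For such a density, Talagrand's inequality [18] provides a joint law of $u\sim p$ and $u'\sim p^{\rm eq}$ with ${\rm E}|u-u'|^2\leq2S(p|p^{\rm eq})$. Average this joint law over translations. The $D$ bonds leaving each site in the positive directions then contribute at most $2\phi$, so

$$
{\rm E}|u_B-u_B'|^2\leq2l^D\phi . \tag{A3}
$$

A small distance does not imply a small relative entropy, because $p_B$ could be very rough. We therefore compare $p_B$ with a smooth density first.

Tile the lattice with $N/l^D$ translates of $b$, with bond sets $B_1,B_2,\ldots$. Let $u_{<j}$ denote the variables in $B_1,\ldots,B_{j-1}$. The chain rule gives

$$
\sum_j{\rm E}_p\,S\big(p(u_{B_j}|u_{<j})\,\big|\,p^{\rm eq}(u_{B_j}|u_{<j})\big)\leq N\phi .
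$$

Some term $j$ is at most $l^D\phi$, and by translation invariance we may take $B=B_j$. Define

$$
\tilde p(u_B)=\int p(\mathrm du_{<j})\,p^{\rm eq}(u_B|u_{<j}).
$$

Joint convexity yields

$$
S(p_B|\tilde p)\leq l^D\phi . \tag{A4}
$$

Call a density $\gamma(u_B)g(u_B)$ *regular* if increasing any one coordinate by $a\geq0$ multiplies $g$ by a factor in $[1,e^{2\beta a}]$. The derivative of the exponent in (A2) with respect to $u_e$ is $\beta(1-\langle\sigma_e\rangle_{G_u})$, which lies in $[0,2\beta]$. Thus $p^{\rm eq}(u_B|u_{B^c})$ is regular. Mixtures of regular densities are regular, and both $\tilde p$ and $p_B^{\rm eq}$ are mixtures of these conditional densities.

It follows that $\psi=\ln(\tilde p/p_B^{\rm eq})$ satisfies

$$
|\psi(u_B)-\psi(u_B')|\leq2\beta\sum_{e\in B}|u_e-u_e'|\leq2\beta\sqrt{Dl^D}\,|u_B-u_B'| .
$$

As in Ref. [19], such a bound converts a distance into an entropy estimate. We have ${\rm E}\,\psi(u_B')=-S(p_B^{\rm eq}|\tilde p)\leq0$. Hence, by (A3) and (A4),

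$$
S(p_B|p_B^{\rm eq})=S(p_B|\tilde p)+{\rm E}\,\psi(u_B)\leq l^D\phi+2\beta\sqrt{Dl^D}\sqrt{2l^D\phi}.
$$

This is Eq. (3).

### 2. Small lattices

Cut the lattice into cubes of side $L_0$. Close each cube periodically with new, independent couplings, and put each one in equilibrium.

This removes $DN/L_0$ bonds and adds as many. The logarithm of the density of the resulting distribution with respect to $G_J$ is at most $2\beta$ times the sum of the absolute couplings on those bonds. Now average over the new couplings and over the position of the cuts. The result is a covariant state $\rho^0$. By convexity and $\overline{|J|}\leq1$, it has $\phi\leq4\beta D/L_0$.

The box $b$ lies in a single cube, except with probability at most $Dl/L_0$. Hence $\|W_b^{\rho^0}-W_b^{{\rm eq},L_0}\|\leq Dl/L_0$. Applying Theorem 1 and Pinsker's inequality to both $\rho$ and $\rho^0$ gives Eq. (5).

To compare two small sizes, use (5) with $\rho=G$ and with $L$ a common multiple of both sizes and of $l$. This shows that $W_b^{{\rm eq},L_0}$ is a Cauchy sequence, so it converges. By (4), the aging law has the same limit.

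### 3. Replicas with identical couplings

We prove Theorem 3. Below, $\|\cdot\|_2$ is the root-mean-square norm.

Let $g^\rho$ and $g^{\rm eq}$ be the expectations of $\sigma_A$ given $J_B$, in the two states. The law of $J_B$ is the same in both. Pinsker's inequality at fixed $J_B$, followed by (3), gives $\|g^\rho-g^{\rm eq}\|_2\leq\sqrt2\,\delta$. Since $\sqrt{C_A(\rho)}\geq\|g^\rho\|_2$, the lower bound in (7) follows.

Let $m_A$ be the Gibbs expectation of $\sigma_A$ given the spins outside $b^\circ$. It depends only on the spins and couplings in $b$, and $|m_A|\leq1$. Tile the lattice with translates of $b$, and let $X$ be the complement of their interiors. Given $\sigma_X$, the interiors are independent under $G_J$.

By the chain rule, superadditivity and translation covariance, the mean conditional relative entropy of each interior is at most $l^D\phi$. Pinsker's and Jensen's inequalities then give

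$$
\big\|\langle\sigma_A\rangle_\rho-\langle m_A\rangle_\rho\big\|_2\leq\sqrt{2l^D\phi}\leq\sqrt2\,\delta .
$$

Next, Jensen's inequality and the triangle inequality give

$$
\big\|\langle m_A\rangle_\rho\big\|_2\leq\Big[\int m_A^2W_b^\rho\Big]^{1/2}
\leq\Big[\int m_A^2W_b^{\rm eq}\Big]^{1/2}+\Big[\int\big(\sqrt{W_b^\rho}-\sqrt{W_b^{\rm eq}}\big)^2\Big]^{1/2}.
$$

The right-hand side is at most $\sqrt{C_A^+}+\delta$. Adding the two estimates proves the upper bound in (7).

Finally, $C_A^+={\rm E}\,m_A^2$ and $C_A^-=\sup_f{\rm E}[2f\sigma_A-f^2]$, where the supremum is over functions of $J_B$ with $|f|\leq1$. Both are therefore continuous functions of $W_b^{\rm eq}$ in total variation. Their infinite-volume limits exist by the previous subsection.

## Appendix B: Decay of the excess free energy

We prove Theorem 2 by making Holley's argument [13] quantitative. The constants $K_i$ depend only on $T$ and $D$.

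Let $c_x$ be the flip rate, and let $\sigma^x$ be $\sigma$ with spin $x$ reversed. For both update rules,

$$
G_J(\sigma)c_x(\sigma)\geq\tfrac12\min[G_J(\sigma),G_J(\sigma^x)].
$$

The Dirichlet form is ${\cal E}(g)=\frac12\sum_{x,\sigma}G_J(\sigma)c_x(\sigma)[g(\sigma^x)-g(\sigma)]^2$. Set $f=\rho_J/G_J$ and $S_J=S(\rho_J|G_J)$. Detailed balance and the inequality $(a-a')\ln(a/a')\geq4(\sqrt a-\sqrt{a'})^2$ give

$$
\mathrm dS_J/\mathrm dt\leq-4\,{\cal E}(\sqrt f). \tag{B1}
$$

### 1. Relaxation within a cell

Fix $n$ with $2\leq n\leq L$, and take coordinates in $\{0,\ldots,L-1\}$. The sites having a coordinate divisible by $n$ form a grid of density at most $2D/n$. The remaining sites form non-adjacent rectangular cells, with sides shorter than $n$.

Order the sites of a cell lexicographically. Separating the first $k$ sites from the others cuts each lattice line at most once. It therefore cuts at most $Dn^{D-1}$ bonds of the cell.

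Put $K_1=1+D\ln\overline{e^{|J|}}$. Call a cell *good* if $\sum|J_e|\leq K_1n^{D-1}$ on each of these cuts, and $w_x\leq n$ at each of its sites. By the exponential Markov inequality, a cell is bad with probability at most

$$
n^D\big(e^{-n^{D-1}}+\overline{e^{w_x}}\,e^{-n}\big)\leq K_2/n^2 .
$$

Let $\mu$ be the Gibbs distribution of a good cell, with arbitrary boundary spins, and let ${\cal E}_\mu$ be its Dirichlet form. We use the canonical-path method [24]. Given two configurations $\sigma$ and $\tau$, exchange their first $k$ spins, obtaining $\zeta^k$ and $\bar\zeta^k$ respectively. Only the cut bonds affect the total energy, so

$$
\mu(\sigma)\mu(\tau)\leq M\,\mu(\zeta^k)\mu(\bar\zeta^k),\qquad M=e^{4\beta K_1n^{D-1}} .
$$

Using this for both $k-1$ and $k$,

$$
\mu(\sigma)\mu(\tau)\leq M\min[\mu(\zeta^{k-1}),\mu(\zeta^k)]\,\big[\mu(\bar\zeta^{k-1})+\mu(\bar\zeta^k)\big].
$$

Given a flip $\zeta^{k-1}\to\zeta^k$, either barred configuration determines $(\sigma,\tau)$. The pairs whose path uses this flip thus have total weight at most $4M\mu(\zeta^{k-1})c_k(\zeta^{k-1})$.

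Now write ${\rm Var}_\mu(g)=\frac12\sum\mu(\sigma)\mu(\tau)[g(\sigma)-g(\tau)]^2$, and apply the Cauchy-Schwarz inequality along each path. Paths have at most $n^D$ steps, so ${\rm Var}_\mu(g)\leq4n^DM\,{\cal E}_\mu(g)$.

Define ${\rm Ent}_\mu(f)=\mu(f\ln f)-\mu(f)\ln\mu(f)$. Any distribution on a finite set satisfies [25]

$$
{\rm Ent}_\mu(g^2)\leq\big[2+\ln(1/\min\mu)\big]\,{\rm Var}_\mu(g).
$$

In a good cell, $\ln(1/\min\mu)\leq n^{D+1}$. Hence

$$
{\rm Ent}_\mu(g^2)\leq R\,{\cal E}_\mu(g),\qquad R=e^{K_3n^{D-1}} . \tag{B2}
$$

### 2. The whole lattice

Let $X$ be the union of the grid and the bad cells, and put $U_J=\sum_{x\in X}w_x$. The grid has density $O(1/n)$. By the Cauchy-Schwarz inequality, the bad cells also contribute $O(1/n)$ per site to $\overline{U_J}$. Thus $\overline{U_J}\leq K_4N/n$.

Split $S_J$ by the chain rule. The marginal on $X$ contributes at most $U_J$, by (A1). Given $\sigma_X$, the Gibbs distribution is a product over the good cells. For a product measure, ${\rm Ent}$ is at most the sum of the mean conditional entropies ${\rm Ent}$ of the factors [23]. With (B2), this gives

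$$
S_J\leq U_J+R\,{\cal E}(\sqrt f).
$$

By (B1), $\mathrm dS_J/\mathrm dt\leq-(S_J-U_J)/R$. Hence $S_J(t)\leq U_J+S_J(0)e^{-t/R}$. We bound $S_J(0)$ by (A1) and average over the couplings:

$$
\phi(t_\mathrm{w})\leq K_4/n+K_5\,e^{-t_\mathrm{w}/R}.
$$

Take the largest $n\leq L$ for which $R\leq\sqrt{t_\mathrm{w}}$. This proves (4) for large $t_\mathrm{w}$. The remaining times are covered by enlarging $K$.

## Appendix C: Binary couplings

We prove Theorem 4. Let $\Omega$ be any two-replica state with $\overline{S(\Omega_J|G_J\otimes G_J)}\leq Ns$. The variational inequality ${\rm E}_pf\leq S(p|p')+\ln{\rm E}_{p'}e^f$ gives, for $\epsilon>0$,

$$
-\frac{P_A(-\epsilon)+s}{\epsilon}\leq\overline{\langle Q_A\rangle_\Omega}\leq\frac{P_A(\epsilon)+s}{\epsilon}. \tag{C1}
$$

The same holds for $Q$ and $P$. The left-hand side of (11) equals

$$
\overline{\langle Q_A\rangle_{\rho\otimes\rho}}+\overline{\langle Q_A\rangle_{G\otimes G}}-2\,\overline{\langle Q_A\rangle_{\rho\otimes G}} .
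$$

Applying (C1) to these terms, with $s=2\phi$, $0$ and $\phi$ respectively, proves (11). It remains to bound the kink of $P_A$ in terms of that of $P$.

### 1. Links

Tile the lattice with boxes of side $l$, and let $X$ be the complement of their interiors. Write $m_A(\sigma)$ and $m_e(\sigma)$ for the Gibbs expectations of $\sigma_A$ and $\sigma_e$ given $\sigma_X$.

Take any random pair $(\sigma,\sigma')$. Keep its spins in $X$, and redraw the others independently in each replica from the conditional Gibbs distribution. By (A1), the new pair has $s\leq K_6/l$. Its mean link overlap is the bond average of $\langle m_e(\sigma)m_e(\sigma')\rangle$.

Apply this construction to the three pairs $(\sigma,\sigma)$, $(\sigma',\sigma')$ and $(\sigma,\sigma')$. Using (C1) with coupling $a=l^{-1/2}$, we find

$$
\frac1{DN}\sum_e\overline{\big\langle[m_e(\sigma)-m_e(\sigma')]^2\big\rangle}\leq\Delta_l\equiv\frac2a\Big[P(a)+P(-a)+\frac{2K_6}l\Big]. \tag{C2}
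$$

When $L\to\infty$ and then $l\to\infty$, $\Delta_l$ tends to $2\Delta$.

### 2. From links to other observables

We now modify the couplings locally, as is done in metastate theory [9]. Draw $(\sigma,\tau)$ from $\Omega^\epsilon\propto e^{\epsilon NQ_A}\,G\otimes G$, with $\epsilon$ of either sign. Draw $\sigma'$ independently from $G$.

Reversing the couplings on a set of bonds $F$ preserves the law of $J$. It changes the probability of $(\sigma,\tau,\sigma')$ by a factor between $e^{-12\beta|F|}$ and $e^{12\beta|F|}$. Let $m_e^F$ be $m_e$ computed with the reversed couplings. Then

$$
\overline{\big\langle[m_e^F(\sigma)-m_e^F(\sigma')]^2\big\rangle}\leq e^{12\beta|F|}\;\overline{\big\langle[m_e(\sigma)-m_e(\sigma')]^2\big\rangle}. \tag{C3}
$$

Since $|A|$ is even, its sites can be joined in pairs by paths. Hence $\sigma_A=\prod_{e\in\Gamma}\sigma_e$ for a fixed finite set of bonds $\Gamma$. Put

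$$
v_e=e^{-2\beta J_e\sigma_e}=\cosh2\beta-J_e\sigma_e\sinh2\beta .
$$

Let $V_F$ be the Gibbs expectation of $\prod_{e\in F}v_e$ given $\sigma_X$. Reweighting by this product reverses the couplings in $F$. Therefore $V_\emptyset=1$ and, for $e\notin F$,

$$
V_{F\cup\{e\}}=V_F\,\big(\cosh2\beta-J_e\,m_e^F\sinh2\beta\big).
$$

Each factor lies in $[e^{-2\beta},e^{2\beta}]$. Moreover, $\sigma_e=J_e(\cosh2\beta-v_e)/\sinh2\beta$. Thus $m_A$ is a linear combination of the $V_F$ with $F\subset\Gamma$, with bounded coefficients. It follows that

$$
|m_A(\sigma)-m_A(\sigma')|\leq K_A'\sum_{F\subset\Gamma}\sum_{e\in\Gamma}|m_e^F(\sigma)-m_e^F(\sigma')| .
$$

Square this inequality, average over the translates of $A$, and use (C3) and (C2). Jensen's inequality in $\sigma'$ then gives

$$
\frac1N\sum_x\overline{\big\langle[m_{A+x}(\sigma)-\langle\sigma_{A+x}\rangle_G]^2\big\rangle}\leq K_A''\,\Delta_l . \tag{C4}
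$$

The constant does not depend on $\epsilon$, $l$ or $L$. The same bound holds for $\tau$.

For all but a fraction $O(1/l)$ of the sites $x$, the set $A+x$ lies in the interior of one box. At most $|A|l^D$ terms of $NQ_A$ involve that interior. Given the outer spins, its law under $\Omega^\epsilon$ therefore differs from the product of two Gibbs laws by a factor between $e^{-2|\epsilon||A|l^D}$ and $e^{2|\epsilon||A|l^D}$. For such $x$,

$$
\langle\sigma_{A+x}\tau_{A+x}\rangle=\langle m_{A+x}(\sigma)\,m_{A+x}(\tau)\rangle+O(|\epsilon|l^D).
$$

Since $P_A'(\epsilon)=\overline{\langle Q_A\rangle_{\Omega^\epsilon}}$, Eq. (C4) implies

$$
|P_A'(\epsilon)-C_A(G)|\leq2\sqrt{K_A''\Delta_l}+O(|\epsilon|l^D+1/l).
$$

By convexity and $P_A(0)=0$, for $\epsilon>0$,

$$
\frac{P_A(\epsilon)+P_A(-\epsilon)}\epsilon\leq P_A'(\epsilon)-P_A'(-\epsilon)\leq4\sqrt{K_A''\Delta_l}+O(\epsilon l^D+1/l).
$$

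Insert this in (11) and use Theorem 2. Take $L\to\infty$, $t_\mathrm{w}\to\infty$, $\epsilon\to0$ and $l\to\infty$, in that order. We obtain Theorem 4, with $K_A=8\sqrt{2K_A''}$.

Finally, consider small lattices. Without translation covariance, the proof of (11) still bounds its left-hand side averaged over the translates of $A$. Apply it to a product of periodic cubes of side $L_0$, each closed with the couplings of its own outgoing bonds. As in Appendix A, this state has $\phi\leq4\beta D/L_0$. All but a fraction $O(1/L_0)$ of the translates of $A$ lie inside a cube.

If $\Delta=0$, the equilibrium values of $C_A$ at sizes $L_0$ and $L$ therefore approach each other when $L\to\infty$ and then $L_0\to\infty$. Hence they converge, and their limit is the aging limit of $C_A$.
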